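\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{#2}\!\left(\left.\genfrac{}{}{0pt}{}{#3}{#4}\,\right|#5\right)}

\begin{document}

\title[Upside-down series from the geometric series]{Upside-down Ramanujan series\\ from the geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 33C20; Secondary 11F11, 11M06, 11Y60}
\keywords{Ramanujan series, companion series, Cauchy's beta integral, Epstein zeta functions, Dirichlet $L$-values}

\begin{abstract}
We give a short proof of the theorem of Guillera and Rogers which sums the upside-down companion
\begin{equation*}
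\sum_{n=1}^{\infty}\frac{(1)_n^3}{(s)_n(\frac12)_n(1-s)_n}\frac{a-bn}{n^3}z^{-n}
\end{equation*}
of a Ramanujan-type series for $1/\pi$, for every $s\in(0,1)$. The two sides of their identity are the expansions, for $|z|>1$ and for $|z|<1$, of one integral over a bounded interval. The proof uses Cauchy's beta integral and the geometric series. It needs no bilateral sums, differential equations, residues or growth estimates. For $s\in\{\frac12,\frac13,\frac14\}$ we then recover the reduction to Epstein zeta functions and Dirichlet $L$-values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hypergeometric series for $1/\pi$ and for Dirichlet $L$-values tend to come in pairs. The simplest pair is
\begin{align}
\frac1\pi&=\sum_{n=0}^{\infty}(-1)^n\frac{(\frac12)_n^3}{(1)_n^3}\left(\frac12+2n\right),\notag\\
8L_{-4}(2)&=\sum_{n=1}^{\infty}\frac{(-1)^n}{n^3}\frac{(1)_n^3}{(\frac12)_n^3}\left(\frac12-2n\right),\label{catalan}
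\end{align}
where $(\alpha)_t=\Gamma(\alpha+t)/\Gamma(\alpha)$ and $L_k(2)=\sum_{n\ge1}\left(\frac kn\right)n^{-2}$. To describe the general pair, fix $s\in(0,1)$ and put
\begin{equation*}
A(t):=\frac{(s)_t(\frac12)_t(1-s)_t}{(1)_t^3}.
\end{equation*}
Ramanujan's formulas \cite{Ra1} have the shape $\sum_{n\ge0}A(n)(a+bn)z^n=1/\pi$. Guillera and Rogers \cite{GR} attached to each formula of this shape the \emph{companion series}
\begin{equation}\label{companion}
C:=\sum_{n=1}^{\infty}\frac{a-bn}{n^3A(n)}z^{-n},
\end{equation}
which is understood by analytic continuation when it diverges. Their main theorem \cite[Theorem~1]{GR} expresses $C$ through the first four Taylor coefficients, at $x=0$, of the shifted series $\sum_{n\ge0}A(n+x)z^{n+x}$. All of their evaluations rest on it. The difficulty is that it connects an expansion at $z=\infty$ with an expansion at $z=0$. We give a new proof of this result, which is Theorem~\ref{main} below.

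The original proof extends the shifted series to a bilateral one. One shows that the bilateral series solves the Picard--Fuchs equation and is periodic in $x$, locates its poles, and bounds it by large-parameter asymptotics of two ${}_4\mathrm F_3$ functions. This yields a terminating Fourier expansion, whose unknown coefficients are then eliminated. Cohen, Sun and Zhou \cite[\S2.1.2]{CSZ} describe a second route to the bilateral identity, which combines residue calculus for a Barnes-type gamma quotient with series identities from \cite[Lemma~3.2]{Zhou}. Zhou \cite[Proposition~4.8]{Zhou} reproved the consequences for $s\in\{\frac12,\frac13,\frac14\}$ by another method, starting from a Cauchy-type integral of the square of a Legendre function.

Our proof starts from the two expansions of $1/(1-e^w)$, one in powers of $e^w$ and one in powers of $e^{-w}$. Their domains are separated by a row of poles. The function
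\begin{equation*}
\frac{w(w^2+4\pi^2)}{1-e^w}
\end{equation*}
has three of these poles removed, so it is holomorphic in the strip $|\Im w|<4\pi$. On the other hand, $A(t)$ is, up to a trigonometric factor, the Fourier transform of a measure on $[-3\pi,3\pi]$. Averaging the function against this measure leaves a strip of width $2\pi$, which is exactly the slit $z$-plane. The two geometric expansions of the average are the two sides of the theorem. The whole argument is in Section~\ref{sec:poles}.

The Fourier representation comes from an integral of Cauchy. The idea of exploiting its bounded support is due to Ramanujan \cite{Ra2}, and Cohl and Volkmer \cite{CV} have combined it with Poisson summation to study bilateral hypergeometric series. What we add is the cancellation of poles, which makes the bilateral series unnecessary.

So that the path to $L$-values can be read in one place, Section~\ref{sec:explicit} derives the reduction of $C$ to two Epstein zeta functions \cite[Propositions~2 and~3]{GR}, and evaluates the nine convergent rational series of \cite[Theorem~3]{GR}. These include \eqref{catalan} and Zeilberger's formula \cite{Ze}
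\begin{equation}\label{zeilberger}
\sum_{n=1}^{\infty}\frac{21n-8}{n^3\binom{2n}{n}^3}=\frac{\pi^2}{6}.
\end{equation}
That section follows known lines, and we give its sources as we go.

\section{Review of the companion series}\label{sec:review}

We keep the notation of \cite{GR} where possible. The two functions to be compared are
\begin{align}
y_x(z)&:=\sum_{n=0}^{\infty}A(n+x)z^{n+x}
=A(x)z^x\,\hpg43{1,\,s+x,\,\frac12+x,\,1-s+x}{1+x,\,1+x,\,1+x}{z},\label{yx}\\
U(z)&:=\sum_{n=1}^{\infty}\frac{z^{-n}}{n^3A(n)}
=\frac{2}{s(1-s)z}\,\hpg43{1,\,1,\,1,\,1}{\frac32,\,1+s,\,2-s}{\frac1z}.\label{U}
\end{align}
By the ratio test, the first series converges for $0<|z|<1$, uniformly for $x$ near $0$, and the second converges for $|z|>1$. Let
\begin{equation*}
\Omega:=\mathbb C\setminus[0,\infty),\qquad 0<\arg z<2\pi .
\end{equation*}
The principal branches of the ${}_4\mathrm F_3$ functions continue both series holomorphically to $\Omega$, and $y_x(z)$ remains holomorphic in $x$ near $0$ \cite[\S16.2]{DLMF}. For positive $z\ne1$ we take boundary values from above, as in \cite[\S4.2]{GR}. Both functions are now defined for all $z\notin\{0,1\}$. Define $\phi_1,\phi_2,\phi_3$ by
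\begin{equation}\label{phi}
\frac{y_x(z)}{y_0(z)}=1+\phi_1x+\phi_2x^2+\phi_3x^3+O(x^4).
\end{equation}

The parameters $q$, $a$, $b$ of a Ramanujan-type series are tied to $z$ by
\begin{equation}\label{qab}
\frac{dq}{dz}=\frac{q}{y_0z\sqrt{1-z}},\qquad
a=\frac{1}{\pi y_0}\left(1+\frac{\log|q|}{y_0}Dy_0\right),\qquad
b=-\frac{\log|q|}{\pi}\sqrt{1-z},
\end{equation}
where $D:=q\frac{d}{dq}=y_0\sqrt{1-z}\;z\frac{d}{dz}$. Write
\begin{equation*}
R\phi:=\phi-\log|q|\,D\phi .
\end{equation*}
For any holomorphic $f$, the quotient rule gives
\begin{equation}\label{insert}
\frac1\pi R\left(\frac{f}{y_0}\right)
=\frac{f}{\pi y_0}+\frac{\log|q|\,Dy_0}{\pi y_0^2}f-\frac{\log|q|}{\pi y_0}Df
=af+bz\frac{df}{dz},
\end{equation}
as observed in \cite[Proposition~1]{GR}. The choice $f=y_0$ gives the series for $1/\pi$. The choice $f=U$ gives
\begin{equation}\label{CU}
C=aU+bz\frac{dU}{dz}=\frac1\pi R\left(\frac{U}{y_0}\right).
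\end{equation}
The middle expression is the ${}_5\mathrm F_4$ function that replaces \eqref{companion} when the series diverges. By Abel's theorem it agrees with \eqref{companion} at points of convergence on $|z|=1$.

\section{Cancelling the poles of the geometric series}\label{sec:poles}

We need two textbook formulas. The first is the reflection formula $\Gamma(t)\Gamma(1-t)=\pi/\sin\pi t$. The second is Cauchy's beta integral \cite[(5.12.5)]{DLMF}: for $\alpha<1$ and $t\in\mathbb C$,
\begin{equation}\label{cauchy}
\binom{-\alpha}{t}:=\frac{\Gamma(1-\alpha)}{\Gamma(1+t)\Gamma(1-\alpha-t)}
=\frac1{2\pi}\int_{-\pi}^{\pi}(1+e^{-i\theta})^{-\alpha}e^{it\theta}\,d\theta .
\end{equation}
For integer $t$ this is the binomial theorem. The usual cosine form is obtained by writing $1+e^{-i\theta}=2e^{-i\theta/2}\cos\frac\theta2$.

\begin{lemma}\label{lemma}
The entire function $B(t):=\binom{-s}{t}\binom{-1/2}{t}\binom{s-1}{t}$ satisfies
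\begin{align}
B(t)&=A(t)\cos\pi t\,\bigl(1-\csc^2(\pi s)\sin^2\pi t\bigr),\label{right}\\
B(t)&=\left(\frac{\sin\pi t}{\pi t}\right)^3\frac{1}{A(-t)},\label{left}\\
B(t)&=\int e^{it\theta}\,d\mu(\theta),\label{fourier}
\end{align}
where $\mu$ is a finite complex measure on $[-3\pi,3\pi]$.
\end{lemma}

\begin{proof}
Apply the reflection formula to $\Gamma(1-\alpha)/\Gamma(1-\alpha-t)$, or else to $\Gamma(1+t)$:
\begin{equation*}
\binom{-\alpha}{t}=\frac{(\alpha)_t}{(1)_t}\,\frac{\sin\pi(\alpha+t)}{\sin\pi\alpha}
=\frac{\sin\pi t}{\pi t}\,\frac{(1)_{-t}}{(1-\alpha)_{-t}}.
\end{equation*}
Multiplying over $\alpha=s,\frac12,1-s$ gives \eqref{right} and \eqref{left}, because $\sin\pi(s+t)\sin\pi(1-s+t)=\sin^2\pi s-\sin^2\pi t$. For \eqref{fourier}, multiply the three absolutely convergent integrals \eqref{cauchy}, and let $\theta$ be the sum of the three variables of integration.
\end{proof}

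\begin{theorem}[Guillera--Rogers]\label{main}
Let $s\in(0,1)$ and $z\notin\{0,1\}$. Then
\begin{equation}\label{main1}
\frac{U(z)}{\pi y_0(z)}
=\pi^2i\csc^2(\pi s)-\frac\pi3\bigl(1+3\csc^2(\pi s)\bigr)\phi_1-i\phi_2+\frac1\pi\phi_3,
\end{equation}
and, with $a$ and $b$ as in \eqref{qab},
\begin{equation}\label{main2}
C=\pi^2i\csc^2(\pi s)-\frac\pi3\bigl(1+3\csc^2(\pi s)\bigr)R\phi_1-iR\phi_2+\frac1\pi R\phi_3 .
\end{equation}
\end{theorem}

\begin{proof}
For $z\in\Omega$ put $L:=\log z-i\pi$, so that $e^L=-z$ and $|\Im L|<\pi$. Define
\begin{equation}\label{H}
p(w):=\frac{w(w^2+4\pi^2)}{6},\qquad
H(z):=\int\frac{p(L+i\theta)}{1-e^{L+i\theta}}\,d\mu(\theta).
\end{equation}
The point $w=L+i\theta$ stays in the strip $|\Im w|<4\pi$. The zeros of $1-e^w$ in this strip are $0$ and $\pm2\pi i$. They are simple, and they are zeros of $p$. Hence $H$ is holomorphic on all of $\Omega$.

Since $|e^{L+i\theta}|=|z|$, the geometric expansions of the integrand converge uniformly in $\theta$ when $|z|\ne1$. Thus
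\begin{equation}\label{two}
H(z)=\sum_{n\ge0}c_n\quad(|z|<1),\qquad\qquad H(z)=-\sum_{n\ge1}c_{-n}\quad(|z|>1),
\end{equation}
where, on differentiating \eqref{fourier} under the integral sign,
\begin{equation}\label{cn}
c_n:=\int p(L+i\theta)e^{n(L+i\theta)}\,d\mu(\theta)=\frac16G'''(n)+\frac{2\pi^2}{3}G'(n),
\qquad G(t):=B(t)e^{tL}.
\end{equation}

Suppose that $|z|>1$. For $n\ge1$, formula \eqref{left} shows that
\begin{equation*}
G(-n+x)=-\frac{z^{-n}}{n^3A(n)}\,x^3+O(x^4).
\end{equation*}
So $-c_{-n}$ is the $n$th term of \eqref{U}, and $H(z)=U(z)$.

Suppose that $|z|<1$. By \eqref{right} we have $G(t)=\omega(t)A(t)z^t$, where
\begin{align*}
\omega(t)&:=\tfrac12(1+e^{-2\pi it})\bigl(1-\csc^2(\pi s)\sin^2\pi t\bigr)\\
&\phantom{:}=1-i\pi t-\pi^2\bigl(1+\csc^2(\pi s)\bigr)t^2+i\pi^3\bigl(\tfrac23+\csc^2(\pi s)\bigr)t^3+O(t^4).
\end{align*}
As $\omega$ has period $1$, we get $\sum_{n\ge0}G(n+x)=\omega(x)y_x(z)$, uniformly for $x$ near $0$. By \eqref{two} and \eqref{cn}, $H(z)$ is the coefficient of $x^3$ in this product, plus $2\pi^2/3$ times the coefficient of $x$. In view of \eqref{phi}, this says that
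\begin{equation}\label{inside}
H(z)=y_0(z)\Bigl(\phi_3-i\pi\phi_2-\pi^2\bigl(\tfrac13+\csc^2(\pi s)\bigr)\phi_1+i\pi^3\csc^2(\pi s)\Bigr).
\end{equation}

Both $U$ and the right-hand side of \eqref{inside} are holomorphic on $\Omega$, and each agrees with $H$ on an open subset. They are therefore equal on $\Omega$, and so are their boundary values. This is \eqref{main1}. Applying $R$ and using \eqref{CU} gives \eqref{main2}.
\end{proof}

The identities persist when both sides are continued along any path avoiding $0$ and $1$. Some convention for $\arg z$ is needed, although it is left implicit in \cite{GR}. If one takes $-\pi<\arg z<0$ in the lower half-plane, then complex conjugation shows that $i$ must be replaced by $-i$ in \eqref{main1} and \eqref{main2}.

The link with the residue method is that $c_n$ is the residue of $G(t)(\pi/\sin\pi t)^4$ at $t=n$. Up to normalization and a change of variable, this is the kernel of \cite[(2.16)]{CSZ} with its shift parameter set to zero. One may thus regard \eqref{H} as the Fourier dual of a Barnes integral. The gain is that the range of integration is bounded, so there is no contour to move and no gamma quotient to estimate.

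\section{Explicit formulas}\label{sec:explicit}

From now on $s\in\{\frac14,\frac13,\frac12\}$. Correspondingly, let $N:=4\sin^2\pi s=2,3,4$ and $M:=256,108,64$. Write $q=e^{2\pi i\tau}$, where $\tau=x+iy$ and $y>0$; the letter $x$ no longer denotes a shift. Then $R=1-iy\frac{d}{d\tau}$, and
\begin{equation}\label{Rpowers}
R\tau=x,\qquad R\tau^3=x^3+3xy^2+2iy^3,\qquad R\tau^{-1}=\frac{x^3+3xy^2-2iy^3}{|\tau|^4}.
\end{equation}

We use the classical modular parameterization of Ramanujan's series, namely
\begin{equation*}
z=4\lambda(1-\lambda),\qquad
\frac1\lambda=1+N^{-6/(N-1)}\left(\frac{\eta(\tau)}{\eta(N\tau)}\right)^{24/(N-1)},
\end{equation*}
where $\eta$ is Dedekind's function. We quote three standard facts about it, none of which involves the companion series. They belong to the theories of signatures $2$, $3$ and $4$; see \cite[Chapter~17]{Be3}, \cite{BBG}, \cite{BB}, and, for a treatment uniform in $N$, \cite[\S1 and \S2.1.1]{CSZ}.
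\begin{enumerate}
\item[(i)] The function $z=Mq+O(q^2)$ satisfies the differential equation in \eqref{qab}. It is a Schwarz triangle function, and it maps
\begin{equation*}
\mathcal D:=\{\tau:\ 0<x<1,\ |\tau|^2>1/N,\ |\tau-1|^2>1/N\}
\end{equation*}
conformally onto $\Omega$.
\item[(ii)] (Clausen.) The functions $y_0$, $\tau y_0$, $\tau^2y_0$ are annihilated by
\begin{equation*}
P:=\vartheta^3-z(\vartheta+s)(\vartheta+\tfrac12)(\vartheta+1-s),\qquad \vartheta:=z\frac{d}{dz}.
\end{equation*}
\item[(iii)] With $E_4(\tau)=1+240\sum_{n\ge1}\sigma_3(n)q^n$, we have
\begin{equation*}
y_0^2\sqrt{1-z}=\frac{N^2E_4(N\tau)-E_4(\tau)}{N^2-1}.
\end{equation*}
\end{enumerate}

The special function $F$ of \cite{GR} can be written as
\begin{equation}\label{F}
F(q):=\frac{8\pi^2y^3}{3}+\frac{120}{\pi}R\Lambda(\tau),
\end{equation}
where
\begin{equation*}
\Lambda(\tau):=\zeta(3)+2\sum_{j=1}^\infty\Li_3(q^j)=i\sum_{n=1}^\infty\frac{\cot\pi n\tau}{n^3}.
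\end{equation*}
The next result contains the three cases of \cite[Proposition~2]{GR}, in the uniform shape found by Zhou \cite[Theorem~4.3]{Zhou}. As in \cite{GR} and \cite[\S2.1.1]{CSZ}, we integrate (iii) three times. We do this for $U/y_0$ itself, so the $\phi_j$ need not be found separately.

\begin{proposition}\label{reduction}
For $\tau\in\mathcal D$,
\begin{equation}\label{CF}
C=\frac{F(q^N)-NF(q)}{N^3-N}+\frac{2\pi^2i}{3}(1-2x)\left(x^2-x+3y^2+\frac3N\right).
\end{equation}
The formula extends by continuity to the boundary points of $\mathcal D$ at which $z\notin\{0,1,\infty\}$.
\end{proposition}

\begin{proof}
The operator $P$ sends the $n$th term of \eqref{U} to $z^{1-n}/A(n-1)-z^{-n}/A(n)$. The sum telescopes, so $PU=1$. Next,
\begin{equation*}
D^3(f/y_0)=y_0^2\sqrt{1-z}\;Pf
\end{equation*}
for every holomorphic $f$. Indeed, both sides are third-order operators with leading term $y_0^2(1-z)^{3/2}\vartheta^3f$, and by (ii) they have three independent solutions in common. Hence $D^3(U/y_0)=y_0^2\sqrt{1-z}$.

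Put $\ell:=2\pi i(\tau-\frac12)$. We claim that
\begin{equation}\label{eichler}
\frac{U}{y_0}=\frac{\ell^3}{6}+\pi^2\left(\frac16-\frac2N\right)\ell
+\frac{120}{N^3-N}\bigl(\Lambda(N\tau)-N\Lambda(\tau)\bigr).
\end{equation}
Since $D\ell=1$ and $120D^3\Lambda=E_4-1$, fact (iii) shows that the two sides differ by a polynomial in $\tau$. It suffices to show that this difference tends to $0$ as $y\to\infty$.

By the multiplication formula, $M^tA(t)$ equals
\begin{equation*}
\frac{(1)_{4t}}{(1)_t^4},\qquad \frac{(1)_{2t}(1)_{3t}}{(1)_t^5},\qquad \frac{(1)_{2t}^3}{(1)_t^6}
\end{equation*}
for $N=2,3,4$ respectively. From $\log(1)_t=-\gamma t+\frac12\zeta(2)t^2-\frac13\zeta(3)t^3+O(t^4)$ we find in each case that
\begin{equation*}
\log\bigl(M^tA(t)\bigr)=\frac{2\pi^2}{N}t^2-\kappa t^3+O(t^4),\qquad \kappa:=\frac{120\,\zeta(3)}{N(N+1)}.
\end{equation*}
Then \eqref{left} gives
\begin{equation*}
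\log G(t)=(L-\log M)t-\pi^2\left(\frac12+\frac2N\right)t^2-\kappa t^3+O(t^4).
\end{equation*}
As $y\to\infty$ we have $L-\log M=\ell+O(q)$ and $y_0=1+O(q)$, while \eqref{H} shows that $U=H=c_0+O(|q|y^3)$. Computing $c_0$ from \eqref{cn}, we obtain
\begin{equation*}
\frac U{y_0}=\frac{\ell^3}{6}+\pi^2\left(\frac16-\frac2N\right)\ell-\kappa+o(1).
\end{equation*}
The last term of \eqref{eichler} tends to $-\kappa$, so \eqref{eichler} is proved.

Now apply $\frac1\pi R$ to \eqref{eichler}. The left-hand side becomes $C$. The operator $R$ commutes with the substitutions $\tau\mapsto\tau-\frac12$ and $\tau\mapsto N\tau$. By \eqref{Rpowers}, the polynomial in $\ell$ contributes the last term of \eqref{CF} plus $8\pi^2y^3/3$. By \eqref{F}, the remaining part contributes the first term of \eqref{CF} minus $8\pi^2y^3/3$.
\end{proof}

It remains to relate $F$ to the Epstein zeta value
\begin{equation*}
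Z(\tau):=\sum_{(k,n)\ne(0,0)}\frac1{|k+n\tau|^4},
\end{equation*}
which is $S(1,2x,x^2+y^2;2)$ in the notation of Glasser and Zucker \cite{GZ}. For the real part we follow \cite[Proposition~3]{GR}. For the imaginary part we follow Zhou (see \cite[\S2.1]{SZ}) and use Ramanujan's formula for $\zeta(3)$ \cite[p.~276]{Be2}:
\begin{equation}\label{zeta3}
\Lambda(\tau)-\tau^2\Lambda(-1/\tau)=\frac{i\pi^3}{90}\left(\tau^3-5\tau+\frac1\tau\right).
\end{equation}

\begin{proposition}\label{epstein}
For $y>0$ we have $\Re F(q)=120y^3Z(\tau)/\pi^2$. If $2x\in\mathbb Z$, then $F(q)$ is real. If $2x/|\tau|^2\in\mathbb Z$, then
\begin{equation}\label{ImF}
\Im F(q)=\frac{4\pi^2x}{3}\left(\frac{x^2+3y^2}{|\tau|^4}+x^2+3y^2-5\right).
\end{equation}
\end{proposition}

\begin{proof}
Write $w=k+n\tau$. The partial fraction expansion of the cotangent, summed symmetrically in $k$, gives
\begin{equation*}
R\Lambda(\tau)=\frac1\pi\sum_{n\ge1}\frac1{n^3}\sum_{k\in\mathbb Z}\left(\frac iw-\frac{ny}{w^2}\right).
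\end{equation*}
As $\Im w=ny$, the bracket has real part $2(ny)^3/|w|^4$. This accounts for the terms of $120y^3Z(\tau)/\pi^2$ with $n\ne0$. The terms with $n=0$ add up to $8\pi^2y^3/3$, which proves the first assertion. If $2x\in\mathbb Z$, then $q$ is real, and hence so are $R\Lambda(\tau)$ and $F(q)$.

Finally, $R$ sends $\tau^2\Lambda(-1/\tau)$ to $|\tau|^2(R\Lambda)(-1/\tau)$. By what we have just seen, this is real when $2x/|\tau|^2\in\mathbb Z$. Apply $R$ to \eqref{zeta3}, take imaginary parts, and use \eqref{Rpowers} to obtain \eqref{ImF}.
\end{proof}

Together, the two propositions give
\begin{equation}\label{ReC}
\Re C=\frac{120y^3}{\pi^2(N^2-1)}\bigl(N^2Z(N\tau)-Z(\tau)\bigr).
\end{equation}
They also show that $\Im C=0$ on the line $x=\frac12$, where $z<0$, and that $\Im C=2\pi^2(y^2+1/N)$ on the line $x=0$, where $0<z<1$. On these lines, therefore, the companion series reduces to Dirichlet $L$-values and elementary constants whenever the difference of lattice sums in \eqref{ReC} does. This holds whether the series converges or diverges.

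\subsection{The convergent rational cases}
Table~\ref{table} lists the nine series of \cite[Theorem~3]{GR}. We take the singular values $(a,b,z)$ as tabulated there, and compute the last column.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cccccc}
\hline
$s$ & $\tau$ & $a$ & $b$ & $z$ & $C$\\
\hline\hline
$\frac12$ & $\frac{1+i\sqrt2}{2}$ & $\frac12$ & $2$ & $-1$ & $8L_{-4}(2)$\\
$\frac12$ & $\frac{1+i}{2}$ & $1$ & $3$ & $-8$ & $2L_{-4}(2)$\\
$\frac13$ & $\frac{3+i\sqrt{15}}{6}$ & $\frac{4}{3\sqrt3}$ & $\frac5{\sqrt3}$ & $-4$ & $3\sqrt3\,L_{-3}(2)$\\
$\frac14$ & $\frac{1+i\sqrt3}{2}$ & $\frac1{\sqrt3}$ & $\frac5{\sqrt3}$ & $-\frac{16}9$ & $\frac{15\sqrt3}{2}L_{-3}(2)$\\
\hline
$\frac12$ & $\frac{1+i\sqrt3}{4}$ & $-\frac i2$ & $-\frac{3i}2$ & $4$ & $\frac{1}{4}\pi^2i$\\
$\frac12$ & $\frac{3+i\sqrt7}{8}$ & $-2i$ & $-\frac{21i}4$ & $64$ & $\frac{1}{24}\pi^2i$\\
$\frac13$ & $\frac{1+i\sqrt2}{3}$ & $-i$ & $-\frac{10i}3$ & $\frac{27}2$ & $\frac{1}{6}\pi^2i$\\
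$\frac13$ & $\frac{1+i\sqrt{11}}{6}$ & $-\frac i4$ & $-\frac{11i}{12}$ & $\frac{27}{16}$ & $\frac{2}{3}\pi^2i$\\
$\frac14$ & $\frac{1+i\sqrt7}{4}$ & $-\frac{4i}9$ & $-\frac{35i}{18}$ & $\frac{256}{81}$ & $\frac{2}{3}\pi^2i$\\
\hline
\end{tabular}
\medskip
\caption{Convergent rational companion series.}\label{table}
\end{table}

The first four rows have $x=\frac12$. The classical evaluations of lattice sums (see \cite{GZ}, and the values collected in \cite[\S4.1]{GR}) show that $\pi^{-2}\bigl(N^2Z(N\tau)-Z(\tau)\bigr)$ equals
\begin{equation*}
2\sqrt2\,L_{-4}(2),\qquad 2L_{-4}(2),\qquad \frac{72}{25\sqrt5}L_{-3}(2),\qquad \frac12L_{-3}(2)
\end{equation*}
respectively, and \eqref{ReC} gives $C$. The first row is \eqref{catalan}.

The other five rows have $|\tau|^2=1/N$ and $2Nx\in\mathbb Z$. Here $N\tau=1/\bar\tau$, so $Z(N\tau)=Z(\tau)/N^2$ and $\Re C=0$. Moreover $F(q^N)$ is real, and \eqref{ImF} applies to $F(q)$. With $r:=x^2+3y^2$, formula \eqref{CF} becomes
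\begin{equation*}
C=\frac{2\pi^2i}{3}\left((1-2x)\Bigl(r-x+\frac3N\Bigr)-2x\,\frac{(N^2+1)r-5}{N^2-1}\right).
\end{equation*}
This gives the remaining entries. The row with $z=64$ is \eqref{zeilberger}.

\section{Conclusion}

The argument of Section~\ref{sec:poles} is not tied to three parameters. Let $m$ be odd, and let $A(t)=\prod_{j=1}^m(\alpha_j)_t/(1)_t$, where the list $\alpha_1,\dots,\alpha_m\in(0,1)$ is symmetric under $\alpha\mapsto1-\alpha$. The measure $\mu$ now lives on $[-m\pi,m\pi]$, and there are $m$ poles to cancel. Taking $p(w)=\frac1{m!}\prod_{|k|<m/2}(w-2\pi ik)$, the same steps show that on $\Omega$, after analytic continuation,
\begin{equation*}
\sum_{n=1}^{\infty}\frac{z^{-n}}{n^mA(n)}
=p\!\left(\frac{d}{dt}\right)\left[e^{-i\pi t}\prod_{j=1}^m\frac{\sin\pi(\alpha_j+t)}{\sin\pi\alpha_j}\,\sum_{n=0}^\infty A(n+t)z^{n+t}\right]_{t=0}.
\end{equation*}
The case $m=5$ applies to the companions of the series for $1/\pi^2$ considered by Guillera \cite{Gu}. To extract $L$-values from it one would need a substitute for the modular facts (i)--(iii), which the present method does not supply.

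\end{document}
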